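# VALIDITY OF THE MEAN-FIELD EQUATIONS FOR LARGE-SCALE PERTURBATIONS OF CONVECTIVE MAGNETOHYDRODYNAMIC SYSTEMS, AND THEIR STOCHASTIC FORM FOR A FLUCTUATING α-EFFECT

Claude

*Autonomous unpublished manuscript*

Weakly nonlinear large-scale perturbations of a horizontally periodic convective magnetohydrodynamic state in a rotating layer are considered. The state may be unsteady or random in time, and it need not be symmetric or weak. Under assumptions of linear stability, the exact perturbation is shown to follow a closed two-dimensional system, with a relative error of the order of the scale ratio. If the α-effect is insignificant, this justifies the formal mean-field equations with eddy diffusion and eddy advection on the whole interval of existence of their solution. If the α-effect fluctuates about a zero mean, the mean fields converge in law to the solution of a nonlinear stochastic equation with multiplicative noise. An explicit example shows that this noise can be non-zero and need not be a random translation.

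**1. Introduction.** In multiscale stability theory, the action of a small-scale flow on long waves is expressed through finitely many auxiliary problems. The kinematic α-effect [Frisch et al., 1987], eddy viscosity [Dubrulle and Frisch, 1991] and eddy advection [Gama et al., 1994] were obtained in this way. Zheligovsky [2006] applied the method to forced convective magnetohydrodynamic (MHD) states in a rotating layer. For perturbations of amplitude $\varepsilon$, length $\varepsilon^{-1}$ and time scale $\varepsilon^{-2}$, he derived closed nonlinear equations for the mean flow and the mean magnetic field, provided the α-effect is insignificant. Zheligovsky [2008] found an additional non-local term for unsteady states. Free convection was treated by Zheligovsky [2009] and Chertovskih and Zheligovsky [2015]; see also the monograph of Zheligovsky [2011].

These works leave two questions open. First, the expansions are formal, so they do not show that an exact perturbation follows the mean-field equations. Second, insignificance requires in essence that the time integral of the α-tensor stay bounded. For an irregular state this integral can grow like $\sqrt t$ even when the tensor has zero mean. Its contribution at $t\sim\varepsilon^{-2}$ is then of order one.

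The closest rigorous result known to us is that of Novikov [2003], who homogenised perturbations of a family of steady planar cellular flows. He treated the linear problem at any Reynolds number and the nonlinear problem at small Reynolds number. Gérard-Varet [2005] analysed the α-effect in the MHD equations with oscillating forcing, and Feola et al. [2026] studied the linear long-wave instability of planar shear flows in a magnetic field.

The influence of α-fluctuations on large scales was pointed out by Kraichnan [1976]. For a passive scalar, a drift that is random in time produces a random translation in the homogenised limit [Kleptsyna and Piatnitski, 2002; Fehrman, 2022]. Butori and Luongo [2024] derived mean-field models from the linear induction equation with a white-in-time velocity. Debussche and Hofmanová [2026] obtained eddy viscosity for randomly advected Navier–Stokes equations, when the correlation time is much shorter than the diffusion time across an eddy. In our problem these times are comparable, and stretching of the perturbation destroys the energy inequality.

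We answer both questions for horizontally periodic states. Theorem 1 gives an $O(\varepsilon)$ error estimate. Theorem 2 identifies the limit as the stochastic equation (11), which reduces to the known mean-field equations when the α-effect is insignificant.

Several of the tools are classical. They are Bloch decomposition with residual estimates [Schneider and Uecker, 2017], decoupling by a Riccati equation [Chang, 1972], perturbed test functions [Kushner, 1984], the passage from Lyapunov exponents to small moments [Arnold, 1984], and the domination inequality of Lenglart [1977].

**2. Equations of convection in the presence of a magnetic field.** Let $W=(\mathbf V,\mathbf H,\Theta)$ be the velocity, magnetic field and temperature deviation of a forced Boussinesq state in the layer $|x_3|\le L/2$. The perturbed state is $W+\varepsilon u$, where $u=(\mathbf v,\mathbf h,\theta)$ satisfies
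$$\partial_tu=\mathcal D\Delta u+\mathcal P\big[\mathcal Cu-\partial_j\big(2\sigma_j(W,u)+\varepsilon\sigma_j(u,u)\big)\big],\qquad\nabla\cdot\mathbf v=\nabla\cdot\mathbf h=0.\tag{1}$$
Summation over $j$ is implied. The matrix $\mathcal D$ multiplies $\mathbf v,\mathbf h,\theta$ by the positive diffusivities $\nu,\eta,\kappa$, and $\mathcal P$ projects $\mathbf v$ and $\mathbf h$ onto solenoidal fields. The operator $\mathcal C$ and the symmetric bilinear forms $\sigma_j$ are given by
$$\mathcal Cu=(\tau\mathbf v\times\mathbf e_3+\beta\theta\mathbf e_3,\ 0,\ \delta v_3),\qquad\sigma_j(u,u)=(v_j\mathbf v-h_j\mathbf h,\ v_j\mathbf h-h_j\mathbf v,\ v_j\theta).$$
The constants $\tau,\beta,\delta$ measure rotation, buoyancy and the imposed temperature gradient.

The boundaries are stress-free, perfectly conducting and isothermal. We therefore continue the horizontal components of $\mathbf v,\mathbf h$ evenly across them, and $v_3,h_3,\theta$ oddly. Let $X^k$ be the Sobolev space $H^k$ of such fields with periods $2\pi,2\pi,2L$. The norms in $X^2$ and $X^1$ are denoted by $\|\cdot\|$ and $\|\cdot\|_1$.

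The cell average of the horizontal components of $\mathbf v$ and $\mathbf h$ is denoted by $\langle u\rangle\in\mathbb C^4$, and is also regarded as a constant field. The subspace of $X^k$ on which it vanishes is $Y^k$.

Let $\varepsilon=1/N$ with $N$ an integer, and let $u$ have horizontal periods $2\pi N$. The slow variables are $X=\varepsilon(x_1,x_2)\in\mathbb T^2$ and $T=\varepsilon^2t$. Write
$$u=\sum_Ke^{iq\cdot x}u_K,\qquad u_K\in X^2,\quad K\in\mathbb Z^2,\quad q=\varepsilon K\in(-\tfrac12,\tfrac12]^2.$$
The *mean field* is $m^\varepsilon(X,T)=\sum_Ke^{iK\cdot X}\langle u_K\rangle$. For $W(t)\in X^2$, equation (1) becomes
$$\partial_tu_K=\mathcal L_q(t)u_K+\varepsilon\sum_{K'+K''\equiv K}\mathcal N_q(u_{K'},u_{K''}),\tag{2}$$
$$\mathcal N_q=-\mathcal P_q(\partial_j+iq_j)\sigma_j,\qquad\mathcal L_q=\mathcal D(\nabla+iq)^2+\mathcal P_q\mathcal C+2\mathcal N_q(W,\cdot).\tag{3}$$
Here $\mathcal P_q=e^{-iq\cdot x}\mathcal Pe^{iq\cdot x}$, and the congruence is modulo $N$. When $K'+K''\ne K$, the form $\sigma_j$ carries the factor $e^{i\varepsilon(K'+K''-K)\cdot x}$, which affects none of the estimates. In all cases $|K|\le|K'|+|K''|$.

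Let $\pi_q$ project both two-dimensional components of $\mathbb C^4$ onto the direction normal to $q$, and put $\pi_0=0$. Then $\langle\mathcal N_q\rangle=-i\pi_qq_j\langle\sigma_j\rangle$. Since $H^2$ is an algebra,
$$\|\mathcal N_q(u,u')\|_1\le C\|u\|\|u'\|,\qquad|\langle\mathcal N_q(u,u')\rangle|\le C|q|\,\|u\|\|u'\|.\tag{4}$$
Solenoidality implies $\langle u_K\rangle=\pi_q\langle u_K\rangle$ for $q\ne0$. The mean Coriolis force is then parallel to $q$ and is projected out. Thus, whenever $\langle u\rangle=\pi_q\langle u\rangle$,
$$\langle\mathcal L_qu\rangle=-|q|^2\mathcal D\langle u\rangle+iA(t,q)u,\qquad A(t,q)u=-2\pi_qq_j\langle\sigma_j(W,u)\rangle.\tag{5}$$
The pressure is periodic, so the condition $\langle u_0\rangle=0$ is preserved in time.

Put $w_K=1+|K|$. The initial data are real, solenoidal and non-random. We assume that $\|u_K(0)\|\le C_sw_K^{-s}$ for every $s$, uniformly in $\varepsilon$, and that $\langle u_K(0)\rangle=m^0_K$ for $|K|\le\varepsilon^{-1/2}$. Here $m^0_K$ are the Fourier coefficients of a fixed smooth real pair $m^0(X)$ of solenoidal zero-mean fields of any size. One example is $u(0)=m^0(\varepsilon x_1,\varepsilon x_2)$.

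**3. Assumptions about the convective MHD state.** We work on a probability space with a complete right-continuous filtration $\mathcal F_t$, and write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. A non-random state corresponds to a one-point space.

1) *Regularity.* The state $W(t)$, $t\in\mathbb R$, is adapted, continuous in $X^2$, and bounded there by a non-random constant.

The terms of $\mathcal L_q$ other than $\mathcal D\Delta$ are bounded from $X^2$ to $X^1$. Hence its propagator $U_q(t,t')$ has norm at most $Ce^{C(t-t')}$ in $X^2$, and at most $C(t-t')^{-1/2}e^{C(t-t')}$ from $X^1$ to $X^2$. By (4), equation (1) has a unique adapted solution, which continues as long as its $H^2$ norm is bounded.

2) *Stability to small-scale perturbations.* There are non-random $C,\gamma>0$ such that $\|U_0(t,t')u\|\le Ce^{-\gamma(t-t')}\|u\|$ for all solenoidal $u\in Y^2$.

This is a uniform version of assumption 4 of Zheligovsky [2006].

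3) *Stability at intermediate scales.* For each non-zero $q\in[-\frac12,\frac12]^2$ there are $t_q>0$, $p_q\in(0,1)$ and $\vartheta_q<1$ such that $\mathbb E_t\|U_q(t+t_q,t)\mathcal P_q\|^{p_q}\le\vartheta_q$ for all $t$.

For a steady state this says that all Bloch modes with $q\neq0$ decay. Some such condition is unavoidable, since an unstable Bloch mode grows like $e^{cT/\varepsilon^2}$ and is not seen by the mean-field equations. Two more assumptions concern the eddy coefficients and are stated in section 5.

**4. Asymptotic expansion and auxiliary problems.** A prime on $\mathcal L_q$ or $\mathcal N_q$ means that the mean of the result is subtracted. We let these operators act on non-solenoidal fields too.

Let $U$ be the propagator of $\mathcal L_0'$ on the whole of $Y^2$. The gradient part of a field obeys the heat equation, decays exponentially, and acts as a source for the solenoidal part. So assumption 2 gives, with a smaller $\gamma$,
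$$\|U(t,t')y\|\le Ce^{-\gamma(t-t')}\min\big(\|y\|,\ (t-t')^{-1/2}\|y\|_1\big).\tag{6}$$
By Duhamel's formula, bounds of this form survive any perturbation of the generator that is small as an operator from $Y^2$ to $Y^1$.

For bounded continuous $f$ with values in $Y^1$, the equation $\dot y=\mathcal L'_0y+f$ has exactly one solution bounded in $Y^2$ on $\mathbb R$:
$$\mathcal T[f](t)=\int_{-\infty}^tU(t,t')f(t')\,dt'.$$
It is adapted if $f$ is.

On non-constant Fourier modes, the symbol of $\mathcal P_q$ is smooth in $q$ near zero, uniformly in the mode. Therefore
$$\mathcal L'_q=\mathcal L'_0+i\ell(t,q)+O(|q|^2),\qquad\mathcal N'_q=\mathcal N'_0+O(|q|),\tag{7}$$
where $\ell$ is real and linear in $q$. Both $\ell$ and the remainders take arguments in $X^2$ to $Y^1$.

The *auxiliary problems* of the three types are solved by
$$S=I+\hat S,\qquad\hat Sm=\mathcal T[2\mathcal N'_0(W,m)],\qquad m\in\mathbb C^4,\tag{8.1}$$
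$$G(K)=\mathcal T[\ell(K)S\pi_K-\hat Sa(K)],\tag{8.2}$$
$$Q(m,m')=\mathcal T[\mathcal N'_0(Sm,Sm')].\tag{8.3}$$
The instantaneous α-tensor $a$, diffusion tensor $d$ and advection tensor $b$ are
$$\begin{gathered}a(t,K)=A(K)S\pi_K,\qquad d(t,K)=-|K|^2\mathcal D\pi_K-A(K)G(K),\\b(t,K)(m,m')=A(K)Q(m,m')-\pi_KK_j\langle\sigma_j(Sm,Sm')\rangle.\end{gathered}\tag{9}$$
They are real and homogeneous in $K$, of degrees 1, 2 and 1. Each is a finite sum of bounded adapted functions of $t$ multiplied by smooth functions of $K\ne0$.

Substitute into (2) the expansion
$$u_K\approx S\zeta_K+\varepsilon\Big(iG(K)\zeta_K+\sum_{K'+K''=K}Q(\zeta_{K'},\zeta_{K''})\Big).$$
By (5), the mean part of (2) holds at orders $\varepsilon$ and $\varepsilon^2$ if
$$\frac{d\zeta_K}{dT}=\Big(\frac i\varepsilon a(t,K)+d(t,K)\Big)\zeta_K+i\sum_{K'+K''=K}b(t,K)(\zeta_{K'},\zeta_{K''}),\qquad t=T/\varepsilon^2.\tag{10}$$
The zero-mean part at order $\varepsilon^0$ is $\dot S=\mathcal L_0'S$. At order $\varepsilon^1$, using (10), it is
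$$\dot G+\hat Sa=\mathcal L_0'G+\ell S\pi_K,\qquad\dot Q=\mathcal L'_0Q+\mathcal N'_0(S\,\cdot,S\,\cdot).$$
These three equations hold by (8).

We denote by $\zeta^\varepsilon(X,T)=\sum e^{iK\cdot X}\zeta_K$ the solution of (10) restricted to the modes $0<|K|\le\varepsilon^{-1/2}$, with $\zeta_K(0)=m_K^0$.

**5. Mean-field equations.** We say that a bounded adapted function $f$ has the non-random *mean* $\langle\!\langle f\rangle\!\rangle$ if
$$\sup_{t\ge0}\operatorname*{ess\,sup}\Big|\mathbb E_t\frac1{t_1}\int_t^{t+t_1}f\,dt'-\langle\!\langle f\rangle\!\rangle\Big|\to0\qquad\text{as }t_1\to\infty.$$
Write $a(t,K)=\sum_la_l(t)c_l(K)$, with linearly independent scalar processes $a_l$.

4) *Averaging and the α-effect.* The entries of $d$ and $b$ have means. There are bounded adapted right-continuous $\chi_l$ such that $\chi_l(t)+\int_0^ta_l\,dt'$ is a martingale, and the products $\chi_la_{l'}$ have means.

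For a non-random state, the martingale condition says that $\int_0^ta\,dt'$ is bounded, which is insignificance of the α-effect. In particular it holds for states symmetric about a centre or a vertical axis, for which $a\equiv0$ [Zheligovsky, 2006]. For steady and time-periodic states, assumption 4 just says that $a$ has zero mean. The same is true for mixing random states (section 10).

Put $\Gamma_{ll'}=\langle\!\langle\chi_la_{l'}+\chi_{l'}a_l\rangle\!\rangle$. The martingale property gives
$$\mathbb E\Big(\int_0^ta_l\Big)^2=2\int_0^t\mathbb E(\chi_la_l)-2\,\mathbb E\Big(\chi_l(t)\int_0^ta_l\Big),$$
and likewise for linear combinations of the $a_l$. Hence $\Gamma_{ll'}=\lim t^{-1}\mathbb E\int_0^ta_l\int_0^ta_{l'}$. So $\Gamma$ is positive semidefinite, and it vanishes if the α-effect is insignificant.

Let $B_l(T)$ be Brownian motions with covariance matrix $\Gamma T$. The *mean-field equation* is the Itô equation
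$$d\zeta_K=i\sum_lc_l(K)\zeta_K\,dB_l+\Big(D(K)\zeta_K+i\sum_{K'+K''=K}\langle\!\langle b(K)\rangle\!\rangle(\zeta_{K'},\zeta_{K''})\Big)dT,\tag{11}$$
$$D(K)=\langle\!\langle d(K)\rangle\!\rangle-\sum_{l,l'}\langle\!\langle\chi_la_{l'}\rangle\!\rangle c_l(K)c_{l'}(K),\qquad\zeta(0)=m^0.$$

For $a\equiv0$ this is the system (36), (40) of Zheligovsky [2006], written for the velocity. (The standard advective terms in his (40), and the terms quadratic in $S$ in his (42), are printed with signs opposite to those implied by his (5.1).) For $a\not\equiv0$ and $\Gamma=0$, the operator $D$ has a non-local part of the kind found by Zheligovsky [2008]. The noise is new.

Let $Z_K(T,T')$ be the fundamental matrix of the linear part of (11), acting on the two-dimensional range of $\pi_K$.

5) *Parabolicity.* The Lyapunov exponent $\Lambda(K)=\lim T^{-1}\mathbb E\log\|Z_K(T,0)\|$ is negative for every unit vector $K\in\mathbb R^2$.

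For $\Gamma=0$ this means that the combined eddy diffusivity is positive. Apart from the borderline case, the condition cannot be relaxed. Indeed, $Z_{nK}(T,0)$ has the law of $Z_K(n^2T,0)$. If $\Lambda(K)>0$ for a lattice vector, the modes $nK$ therefore grow like $e^{cn^2T}$, and the linear part of (11) is ill-posed.

No mean-square stability is required. For instance, take $J(m^v,m^h)=(-m^h,m^v)$, a standard Brownian motion $B$, and the model matrix $Z_K=\exp(i\alpha K_1JB(T)-\eta|K|^2T)$. It has $\Lambda=-\eta|K|^2$ for every $\alpha$, although $\mathbb EZ_K$ shows negative diffusion when $\alpha^2>2\eta$. The dependence of stochastic parabolicity on the order of the moment was studied by Brzeźniak and Veraar [2012].

In both theorems, assumptions 1–5 hold and $T_0>0$ is arbitrary. The exponent $p\in(0,1)$ is that of Lemma 2 below, $s>2/p$, and $H^s=H^s(\mathbb T^2)$.

**Theorem 1.** *Let $T_R$ be the smaller of $T_0$ and the first time at which $\|\zeta^\varepsilon\|_{H^s}\ge R$. For all $R,\varpi>0$ there is a constant $C$ such that, for all small $\varepsilon$, the following holds with probability at least $1-\varpi$. The solution of (1) exists for $\varepsilon^2t\le T_R$, and on this interval*
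$$\|m^\varepsilon-\zeta^\varepsilon\|_{H^s}\le C\varepsilon,\qquad\sup_x\big|u(x,t)-S(x,t)\zeta^\varepsilon(X,T)\big|\le C(\varepsilon+e^{-\gamma t}).\tag{12}$$

**Theorem 2.** *Equation (11) has a unique maximal adapted solution $\zeta$ with continuous paths in $C^\infty(\mathbb T^2)$, defined on an interval $[0,T^*)$.*

*(a) Let $F$ be a bounded Lipschitz function on $C([0,T_0];H^s)$ that vanishes outside a bounded set. Put $F=0$ on solutions that do not exist up to $T_0$. Then $\mathbb EF(m^\varepsilon)\to\mathbb EF(\zeta)$ as $\varepsilon\to0$. In particular, $m^\varepsilon\to\zeta$ in law if $T^*>T_0$ almost surely.*

*(b) If $\Gamma=0$ and $T_0<T^*$, then $m^\varepsilon\to\zeta$ in $C([0,T_0];H^s)$ in probability.*

*(c) If the state is non-random and steady or time-periodic, and $T_0<T^*$, then (12) holds on $[0,T_0]$ with $\zeta$ in place of $\zeta^\varepsilon$.*

The proofs occupy sections 6–9.

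**6. The linear problem.** We first separate the slow modes, using only assumptions 1 and 2. For small $q\neq0$, consider the following equation for a map $\Sigma(t)$ from the range of $\pi_q$ to $Y^2$:
$$\Sigma=\hat S+\mathcal T\big[(\mathcal L_q'-\mathcal L_0')(I+\Sigma)-\Sigma\mathsf M\big],\qquad\mathsf M=-|q|^2\mathcal D+iA(q)(I+\Sigma).$$
Take the unit ball about $\hat S$ in the supremum norm. By (6) and (7), the last term and its Lipschitz constant are $O(|q|)$ on this ball. So for $|q|\le q_1$, with $q_1$ small, there is a unique solution in the ball, and it is adapted. Substituting $\Sigma=\hat S+O(|q|)$ back into the equation gives
$$\Sigma=\hat S+iG(q)+O(|q|^2),\qquad\mathsf M=ia(t,q)+d(t,q)+O(|q|^3).\tag{13}$$
By construction, $\dot\Sigma+\Sigma\mathsf M=\mathcal L'_q(I+\Sigma)$.

Let $\dot u=\mathcal L_qu+f$, where $m=\langle u\rangle$ and $\langle f\rangle$ lie in the range of $\pi_q$. Put $r=u-m-\Sigma m$. Then
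$$\dot m=\mathsf Mm+iA(q)r+\langle f\rangle,\qquad\dot r=\big(\mathcal L'_q-i\Sigma A(q)\big)r+f-(I+\Sigma)\langle f\rangle.\tag{14}$$
If $q_1$ is small enough, the propagator of the second equation satisfies bounds of the form (6). For $q=0$ we have $m=0$ and $r=u$.

The next lemma is a version of the classical diffusion approximation. We include the proof because we need uniformity under conditioning.

**Lemma 1.** *Let assumption 4 hold. Let a finite-dimensional vector $z$, with $z(t_0)$ non-random and $t_0\geq0$, satisfy*
$$\dot z=\varepsilon\sum_la_l(t)\mathbf c_lz+\varepsilon^2\sum_kf_k(t)F_k(z)+\varepsilon^3\rho(t)z.\tag{15}$$
*Here the $\mathbf c_l$ are constant matrices, the $f_k$ have means, each $F_k$ is linear or belongs to $C_c^\infty$, and $\rho$ is adapted and uniformly bounded.*

*Then each moment of $\sup_{T\le T_0}|z(t_0+T/\varepsilon^2)|$, conditional on $\mathcal F_{t_0}$, is bounded uniformly in $t_0$ and small $\varepsilon$. The process $z(t_0+T/\varepsilon^2)$ converges in law in $C[0,T_0]$ to the solution of*
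$$dz=\sum_l\mathbf c_lz\,dB_l+\Big(\sum_{l,l'}\langle\!\langle\chi_la_{l'}\rangle\!\rangle\mathbf c_l\mathbf c_{l'}z+\sum_k\langle\!\langle f_k\rangle\!\rangle F_k(z)\Big)dT.$$
*This remains true if $t_0$ depends on $\varepsilon$ and the probability is conditioned on an $\varepsilon$-dependent event in $\mathcal F_{t_0}$. The matrices $\mathbf c_l$, the linear $F_k$ and $z(t_0)$ may also depend on $\varepsilon$, provided they converge.*

*Proof.* Regard $z$ as a real vector. For smooth $\varphi$, put $g_l(z)=\nabla\varphi\cdot\mathbf c_lz$ and $\varphi_\varepsilon=\varphi(z)+\varepsilon\sum\chi_lg_l(z)$. By assumption 4 and the product rule, the drift terms of order $\varepsilon$ cancel. Thus $\varphi_\varepsilon$ is a martingale plus
$$\varepsilon^2\int\Big(\sum_kf_k\nabla\varphi\cdot F_k+\sum_{l,l'}\chi_la_{l'}\nabla g_l\cdot\mathbf c_{l'}z+\varepsilon\mathcal R\Big)dt.$$
The remainder $\mathcal R$ is bounded if $\varphi\in C_c^\infty$, and is $O(\varphi)$ if $\varphi=(1+|z|^2)^n$.

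In the second case $\varphi_\varepsilon$ is comparable to $\varphi$, and $e^{-C\varepsilon^2(t-t_0)}\varphi_\varepsilon$ is a positive supermartingale. The maximal inequality, with $n$ arbitrary, gives the moment bounds.

Now let $\varphi\in C^\infty_c$, and apply the decomposition to $\varphi$ and $\varphi^2$. Over a slow time $h$ following any stopping time, the increment of $\varphi(z)$ has mean square at most $C(h+\varepsilon)$. With the moment bounds, this gives tightness by the criterion of Aldous [1978].

To identify the limit, split the integral into blocks of fixed fast length $t_1$. On each block the functions of $z$ change by $O(\varepsilon t_1)$. Condition on the start of each block, let $\varepsilon\to0$, and then let $t_1\to\infty$. This replaces $f_k$ and $\chi_la_{l'}$ by their means. Since
$$\nabla g_l\cdot\mathbf c_{l'}z=\nabla^2\varphi(\mathbf c_lz,\mathbf c_{l'}z)+\nabla\varphi\cdot\mathbf c_l\mathbf c_{l'}z,$$
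every limit solves the martingale problem of the stated equation. Its coefficients are Lipschitz, so the limit is unique.

Only almost sure bounds on $\mathbb E_t$ with $t\ge t_0$ were used, and they are uniform in $t_0$ and in bounded sets of coefficients. This proves the last two assertions. ∎

**Lemma 2.** *There are $p\in(0,1)$, $q_0\in(0,q_1]$ and $c,C>0$ such that*
$$\mathbb E_{t'}\|\Phi(t,t')\|^p\le Ce^{-c|q|^2(t-t')},\qquad\mathbb E_{t'}\sup_{0\le t-t'\le|q|^{-2}}\|\Phi(t,t')\|\le C\tag{16}$$
*in each of the following cases:*

*(a) $0<|q|\le q_0$, and $\Phi$ is the fundamental matrix of $\mathsf M$ or of $ia(t,q)+d(t,q)$ on the range of $\pi_q$;*

*(b) $q\in[-\frac12,\frac12]^2$, $|q|\ge q_0$, and $\Phi=U_q\mathcal P_q$;*

*(c) $q\ne0$ is arbitrary and $\Phi=Z_q$.*

*Proof.* (a) By (13), Lemma 1 applies with $\varepsilon=|q|$. This gives the second bound, and the same bound on intervals of length $T_1/|q|^2$ for any fixed $T_1$.

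Fix a unit vector $n$. By assumption 5, $\mathbb E\log\|Z_n(T_n,0)\|<0$ for some $T_n$. Differentiating the moment in its exponent at zero, we get $\mathbb E\|Z_n(T_n,0)\|^{p_n}<\vartheta<1$ for some small $p_n>0$. We claim that
$$\mathbb E_t\|\Phi(t+T_n/|q|^2,t)\|^{p_n}\le\vartheta\quad\text{for all }t\ge0,$$
whenever $|q|$ is small and $q/|q|$ is close to $n$.

If not, there are $q^{(k)}\to0$ with directions tending to $n$, times $t_k$, and events in $\mathcal F_{t_k}$ of positive probability on which the inequality fails. Condition on these events. Lemma 1 gives convergence in law to $Z_n(T_n,0)$ and uniform integrability, which is a contradiction.

Iterating the claim gives the first bound with exponent $p_n$. Finitely many neighbourhoods cover the unit circle, and Jensen's inequality allows the exponent to be lowered to a common value. This fixes $q_0$.

(b) For fixed $t_1$, the operator $U_q(t+t_1,t)\mathcal P_q$ is norm-continuous in $q\ne0$, uniformly in $t$ and in the realisation. So the inequality of assumption 3 persists near each $q$, with a slightly larger $\vartheta_q$. Iterate it, use compactness, and lower $p$ again. The second bound holds for every realisation.

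(c) Pass to the limit in (a) by Lemma 1 and Fatou's lemma, and use the independence of Brownian increments. ∎

Since $|q|^2t=|K|^2T$, the bounds (16) keep their form in the variables $K,T$.

**7. Estimates for small moments.** For $p<1$ Minkowski's integral inequality fails, so (16) cannot be inserted directly into Duhamel's formula. Instead we cut time into windows adapted to each wave number and use $(x+y)^p\le x^p+y^p$.

All functions below are set to zero after a stopping time not exceeding $T_0$. This does not affect the linear estimates, because the forcing can be switched off at that time and the solution continued.

Let $\lambda\ge1$ and $\mu_K=|K|^2+\lambda$. Put $\mathsf t_j=j/\mu_K$ and $I_j=[\mathsf t_j,\mathsf t_{j+1}]$ for $j\ge0$, and define
$$[g]_K=\sum_je^{-\lambda\mathsf t_j}\sup_{I_j}|g|^p,\qquad\{g\}_K=\sum_je^{-\lambda\mathsf t_j}\Big(\int_{I_j}|g|\,dT\Big)^p,\qquad\|g\|_{(s)}=\sum_Kw_K^{sp}[g_K]_K.$$
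For fields, $|g|$ means the $X^2$ norm unless another norm is shown. *The constants in this section do not depend on $\lambda$.* Clearly,
$$\sup_T|g|^p\le e^{\lambda T_0}[g]_K,\qquad\{|K|g\}_K\le\lambda^{-p/2}[g]_K,\qquad[1]_K\le Cw_K^2.$$

A window of $K'$ meets at most $2+\mu_K/\mu_{K'}$ windows of $K$. Intersecting windows have comparable weights, since all lengths are at most $1/\lambda$. Hence
$$[g]_K\le C(1+\mu_K/\mu_{K'})[g]_{K'}.\tag{17}$$

Let $(g*g')_K=\sum|g_{K'}||g'_{K''}|$, summed over $K'+K''=K$ or over $K'+K''\equiv K$. In each term one of the two indices, say $K'$, satisfies $|K'|\ge|K|/2$. Applying (17) to that factor gives
$$\|g*g\|_{(s)}\le C_s\Big(\sum_K\sup_T|g_K|^p\Big)\|g\|_{(s)}.\tag{18.1}$$
In every term we also have $\mu_K/\mu_{K'}\le2w_{K''}^2$ and $w_K\le w_{K'}w_{K''}$. Therefore
$$\|g*g'\|_{(s)}\le CR_1^p\|g\|_{(s)}\qquad\text{if }|g'_K|\le R_1w_K^{-s_1}\text{ and }s_1>s+4/p.\tag{18.2}$$

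**Lemma 3.** *Let $\Phi$ be as in Lemma 2, written in the variables $K,T$. Let $f$ be adapted and $z(T)=\Phi(T,0)z(0)+\int_0^T\Phi(T,T')f(T')\,dT'$. Then*
$$\mathbb E[z]_K\le C\,\mathbb E\big(|z(0)|^p+\{f\}_K\big).\tag{19}$$

*Proof.* For $T'\in I_j$ let $\phi(T')=\sup_{T'\le T\le\mathsf t_{j+1}}\|\Phi(T,T')\|$. By (16), its conditional expectation at time $T'$ is at most $C$. Put
$$J_j=\int_{I_j}\phi|f|\,dT',\qquad J^0_j=\int_{I_j}|f|\,dT'.$$
Following Lenglart, stop both integrals when the second one reaches $x$. Markov's inequality gives
$$\mathbb P(J_j>x)\le\mathbb P(J^0_j>x)+Cx^{-1}\mathbb E\min(J_j^0,x).$$
Multiply by $px^{p-1}$ and integrate over $x>0$. As $p<1$, this yields $\mathbb EJ_j^p\le C\,\mathbb E(J^0_j)^p$.

Next,
$$\sup_{I_j}|z|\le J_j+\phi(\mathsf t_j)\Big(\|\Phi(\mathsf t_j,0)\||z(0)|+\sum_{i<j}\|\Phi(\mathsf t_j,\mathsf t_{i+1})\|J_i\Big).$$
The variable $J_i$ is known at time $\mathsf t_{i+1}$. Successive conditioning and (16) give
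$$\mathbb E\sup_{I_j}|z|^p\le Ce^{-c|K|^2\mathsf t_j}\mathbb E|z(0)|^p+C\sum_{i\le j}e^{-c|K|^2(\mathsf t_j-\mathsf t_i)}\mathbb EJ_i^p.$$
Multiply by $e^{-\lambda\mathsf t_j}$ and sum over $j$. The geometric series are bounded, because $(c|K|^2+\lambda)/\mu_K\ge\min(c,1)$. ∎

**Lemma 4.** *Let $\varepsilon^2\lambda\le1$, $q=\varepsilon K$, and $\partial_Tu=\varepsilon^{-2}\mathcal L_qu+f$ with $f$ adapted. For $|q|\le q_0$ let $\langle u\rangle$ and $\langle f\rangle$ lie in the range of $\pi_q$. For $|q|>q_0$ let $u$ and $f$ lie in the range of $\mathcal P_q$. Then*
$$\mathbb E[u]_K\le C\,\mathbb E\Big(\|u(0)\|^p+\{\langle f\rangle\}_K+\{\varepsilon|K|\|f\|_1\}_K+[\varepsilon^2\|f\|_1]_K\Big).\tag{20}$$
*If $|\langle f\rangle|\le|K|g$ and $\|f\|_1\le g/\varepsilon$, the last three terms contribute at most $C\lambda^{-p/2}\mathbb E[g]_K$.*

*Proof.* Let $|q|>q_0$. The windows have fast length at most $q_0^{-2}$. By the smoothing bound for $U_q$, the Duhamel integral within $I_j$ is at most $C\varepsilon^2\sup_{I_j}\|f\|_1$. Use this quantity in place of $J_j$ in the proof of Lemma 3.

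Let $|q|\le q_0$, and use (14), where the forcing in fast time is $\varepsilon^2f$. The windows have fast length at least $1/2$, and the kernel in (6) is integrable and exponentially decaying. So the influence of $I_i$ on $r$ in $I_j$ decreases geometrically in $j-i$, both in the supremum norm and in the integral norm. Hence
$$[r]_K\le C\big(\|u(0)\|^p+[\varepsilon^2\|f\|_1]_K\big),\qquad\{r\}_K\le C\varepsilon^{2p}\big(\|u(0)\|^p+\{\|f\|_1\}_K\big).$$
In slow time the forcing of $m$ is $i\varepsilon^{-1}A(K)r+\langle f\rangle$. Lemma 3 now gives (20). The last assertion follows from $\{|K|g\}_K\le\lambda^{-p/2}[g]_K$ and $\varepsilon\le\lambda^{-1/2}$. ∎

**8. Passage to the limit in the mean-field equations.** Fix $R$. Let $\psi$ be a smooth function with values in $[0,1]$, equal to 1 on $[0,R^2]$ and to 0 beyond $4R^2$. Multiply the quadratic terms of (10) and (11) by $\psi(\|\zeta\|_{H^s}^2)$, and keep only the modes $0<|K|\le M$.

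Denote the resulting global solutions by $\zeta^{\varepsilon,M}$. Here $\varepsilon=0$ refers to (11). For $\varepsilon>0$ we require $M\le\varepsilon^{-1/2}$ and $\varepsilon\le q_0^2$. Lemma 3 then applies to every mode.

*Higher norms.* Whenever the quadratic term is non-zero, $|\zeta_K|\le CRw_K^{-s}$. Also $\sum w_K^{-sp}<\infty$. Apply (18.1) to $\zeta$ multiplied by the indicator of the set of such times. With (19) this gives, for any $s_1$,
$$\mathbb E\|\zeta^{\varepsilon,M}\|_{(s_1)}\le C+C\lambda^{-p/2}\,\mathbb E\|\zeta^{\varepsilon,M}\|_{(s_1)}.$$
The expectation is finite, since there are finitely many modes and their forcing is bounded. Taking $\lambda$ large, we obtain, uniformly in $\varepsilon$ and $M$,
$$\mathbb P\Big(\sup_{T\le T_0}\sup_Kw_K^{s_1}|\zeta^{\varepsilon,M}_K|\ge R_1\Big)\le CR_1^{-p}.\tag{21}$$

*Dependence on $M$.* Let $e=\zeta^{\varepsilon,M'}-\zeta^{\varepsilon,M}$ with $M'\ge M$, and let $s_1>s+4/p$. Stop when either solution reaches the level $R_1$ in (21). For $|K|\le M$ the forcing of $e_K$ is at most
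$$C|K|\big((e*w^{-s_1})_K+w_K^{-s_1}\|e\|_{H^s}\big),$$
with $C$ depending on $R_1$. By (17), $[\|e\|_{H^s}]_K\le Cw_K^2\|e\|_{(s)}$. For $|K|>M$ we simply have $|e_K|\le R_1w_K^{-s_1}$. So (18.2) and (19) give
$$\mathbb E\|e\|_{(s)}\le C\lambda^{-p/2}\,\mathbb E\|e\|_{(s)}+C\sum_{|K|>M}w_K^{2-(s_1-s)p}.$$
Choose first $R_1$, then $\lambda$, then $M$ large. We conclude that $\sup_{T\le T_0}\|e\|_{H^s}\to0$ in probability as $M\to\infty$, uniformly in admissible $M'$ and $\varepsilon$.

For $\varepsilon=0$ the sequence $\zeta^{0,M}$ is thus Cauchy. Its limit $\zeta^{[R]}$ solves (11) with the factor $\psi$. By (21) and interpolation, its paths are continuous in every Sobolev space. The same difference estimate, without the sum over $|K|>M$, proves uniqueness among such solutions, also up to a stopping time.

Solutions with different $R$ therefore agree until the norm reaches the smaller level. Together they define the maximal solution $\zeta$, and $T^*$ is the limit of these hitting times.

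Finally, for fixed $M$, Lemma 1 with $\mathbf c_l=\bigoplus_Kic_l(K)$ shows that $\zeta^{\varepsilon,M}\to\zeta^{0,M}$ in law. The approximation in $M$ is uniform in $\varepsilon$, so
$$\zeta^{\varepsilon,\varepsilon^{-1/2}}\to\zeta^{[R]}\quad\text{in law in }C([0,T_0];H^s).\tag{22}$$

**9. Estimate of the remainder.** *Proof of Theorem 1.* Fix $s_1>s+4+4/p$, and write $\zeta_K$ for the modes of $\zeta^\varepsilon$. Up to $T_R$ this solution coincides with $\zeta^{\varepsilon,\varepsilon^{-1/2}}$. By (21), we can choose $R_1$ so that $\sup_Kw_K^{s_1}|\zeta_K|<R_1$ on $[0,T_R]$ with probability at least $1-\varpi/2$. We stop at $T_R$ or when this level is reached.

Define the approximation
$$u^a_K=S\zeta_K+\xi_K+\varepsilon\Big(iG(K)\zeta_K+\sum_{K'+K''=K}Q(\zeta_{K'},\zeta_{K''})\Big).$$
The transient is $\xi_K=U(t,0)\big(u_K(0)-S(0)m^0_K\big)$ for $|K|\le\varepsilon^{-1/2}$, and zero otherwise. It satisfies $\|\xi_K\|\le Ce^{-\gamma t}w_K^{-s_1}$. The residual is
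$$f^a_K=\varepsilon^{-2}\mathcal L_qu_K^a+\varepsilon^{-1}\sum\mathcal N_q(u^a_{K'},u^a_{K''})-\partial_Tu_K^a.$$
It vanishes for $|K|>4\varepsilon^{-1/2}$. For small $\varepsilon$, therefore, only modes with $|q|\le q_0$ occur in it, and no reduction modulo $N$ takes place. We claim that
$$|\langle f^a_K\rangle|\le Cw_K^{3-s_1}(\varepsilon+\varepsilon^{-1}e^{-\gamma t}),\qquad\|f_K^a\|_1\le Cw_K^{3-s_1}(1+\varepsilon^{-1}e^{-\gamma t}).\tag{23}$$

For $|K|\le\varepsilon^{-1/2}$, equations (5), (9) and (10) give
$$\langle f_K^a\rangle=\frac i\varepsilon A(K)\xi_K-i\pi_KK_j\sum\big\langle\sigma_j(u^a_{K'},u^a_{K''})-\sigma_j(S\zeta_{K'},S\zeta_{K''})\big\rangle.$$
For larger $|K|$ one must add the discarded quadratic term of (10). It is $O(w_K^{1-s_1})$, which there is $O(\varepsilon w_K^{3-s_1})$. Convolution preserves any rate of power decay greater than 2, so the first bound follows.

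In the zero-mean part, the terms of orders $\varepsilon^{-2}$ and $\varepsilon^{-1}$ that do not contain $\xi$ cancel, as shown in section 4. So do the terms $\varepsilon^{-2}(\mathcal L_0'\xi-\partial_t\xi)$. The other terms containing $\xi$ are $O(\varepsilon^{-1}e^{-\gamma t}w_K^{3-s_1})$. What remains consists of:

- the remainders in (7), and $\varepsilon^{-2}(\mathcal L'_q-\mathcal L'_0)$ applied to the $O(\varepsilon)$ part of $u^a$;
- the quadratic terms that contain the $O(\varepsilon)$ part of $u^a$;
- the terms $\hat S(\partial_T\zeta-i\varepsilon^{-1}a\zeta)$, $\varepsilon G\,\partial_T\zeta$ and $\varepsilon Q(\partial_T\zeta,\zeta)$.

Each is $O(w_K^{3-s_1})$ in $Y^1$, by (4), (7) and (10). This proves (23).

The error $e=u-u^a$ satisfies
$$\partial_Te_K=\varepsilon^{-2}\mathcal L_qe_K+\varepsilon^{-1}\sum\mathcal N_q(2u^a_{K'}+e_{K'},e_{K''})+f^a_K,\qquad\|e_K(0)\|\le C\varepsilon w_K^{-s_1}.$$
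The hypotheses of Lemma 4 hold; note that $e_K=u_K$ for $|q|>q_0$. We stop in addition when $\sum_K\sup_{T'\le T}\|e_K(T')\|^p$ reaches 1. Until then the solution of (1) exists.

By (23), the initial error and the residual contribute at most $C\varepsilon^pw_K^{2+(4-s_1)p}$ to (20). Here we used $\{\varepsilon^{-1}e^{-\gamma T/\varepsilon^2}\}_K\le C\varepsilon^p$. By the choice of $s_1$, these contributions are summable with the weight $w_K^{sp}$.

The quadratic terms are estimated by (4), the last assertion of Lemma 4, and (18). We obtain
$$\mathbb E\|e\|_{(s)}\le C\varepsilon^p+C\lambda^{-p/2}\,\mathbb E\|e\|_{(s)},$$
with $C$ independent of $\lambda$ and $\varepsilon$. The left-hand side is finite, since there are finitely many modes and each is bounded. Fix $\lambda$ so large that the last term is absorbed. Then, for small $\varepsilon$,
$$\mathbb E\sum_Kw_K^{sp}\sup_T\|e_K\|^p\le C\varepsilon^p.$$

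Outside an event of probability $\varpi/2$, this sum is at most $2C\varepsilon^p/\varpi<1$, so the last stopping does not occur. Since $p<1$, it follows that $\sum_Kw_K^s\|e_K\|\le C'\varepsilon$ on $[0,T_R]$ with probability at least $1-\varpi$. Finally, $\langle u^a_K\rangle=\zeta_K$ and $X^2\subset L^\infty$, which gives (12). ∎

*Proof of Theorem 2.* Existence and uniqueness were shown in section 8.

(a) Choose $R$ so that $F$ vanishes on paths whose $H^s$ norm reaches $R-1$. Consider the event of Theorem 1. If $T_R<T_0$, then $F$ vanishes on both $m^\varepsilon$ and $\zeta^{\varepsilon,\varepsilon^{-1/2}}$. Otherwise its two values differ by $O(\varepsilon)$. As $\varpi$ is arbitrary, (22) gives $\mathbb EF(m^\varepsilon)\to\mathbb EF(\zeta^{[R]})=\mathbb EF(\zeta)$.

(b) Here $\zeta$ is non-random. Apply (a) to a function $0\le F\le1$ that equals 1 at $\zeta$ and is supported in a small ball about it.

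(c) Put $\chi=\sum\chi_lc_l(K)$. It is periodic and $\dot\chi=-a$. Hence $\langle\!\langle\chi a+a\chi\rangle\!\rangle=0$ and $D=\langle\!\langle d+a\chi\rangle\!\rangle$. Let $\chi^{(2)}$ and $\chi^{(3)}$ be periodic primitives of $d+a\chi-D$ and $b-\langle\!\langle b\rangle\!\rangle$. With $\zeta$ the solution of (11), set
$$\tilde\zeta_K=(I-i\varepsilon\chi+\varepsilon^2\chi^{(2)})\zeta_K+i\varepsilon^2\sum\chi^{(3)}(\zeta_{K'},\zeta_{K''}),\qquad|K|\le\varepsilon^{-1/2}.$$
Substitution shows that $\tilde\zeta$ satisfies (10) and its initial condition up to $O(\varepsilon w_K^{-s_1})$, for every $s_1$. Such terms are allowed in (23) and in $e_K(0)$. So the proof of Theorem 1 applies with $\tilde\zeta$ in place of $\zeta^\varepsilon$, and $\tilde\zeta-\zeta=O(\varepsilon)$ in $H^s$. ∎

**10. Verification of the assumptions and evaluation of the noise.**

*Mixing states.* Let $W$ be stationary and satisfy assumptions 1 and 2. Suppose that
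$$|\mathbb E_tf-\mathbb Ef|\le Ce^{-\gamma h}\sup|f|$$
for every bounded function $f$ of the values of $W$ after time $t+h$. We show that assumption 4 then follows from the single condition $\mathbb Ea=0$.

By (6), the integrals $\mathcal T$ can be truncated with an exponentially small error. So each entry $f(t)$ of $a,d,b$ lies within $Ce^{-ch}$ of a function of $W|_{[t-h,t]}$. Consequently $|\mathbb E_tf(t+h)-\mathbb Ef|\le Ce^{-c'h}$, and these entries have means.

The function $\chi_l(t)=\int_0^\infty\mathbb E_ta_l(t+h)\,dh$ is bounded and has the martingale property. For $t'\le t$,
$$\mathbb E_{t'}\big(\chi_l(t)a_{l'}(t)\big)=\int_0^\infty\mathbb E_{t'}\big(a_l(t+h)a_{l'}(t)\big)\,dh.$$
The integrand differs from its expectation by at most $C\min(e^{-c'h},e^{-c'(t-t')})$. Hence the products have means, and
$$\langle\!\langle\chi_la_{l'}\rangle\!\rangle=\int_0^\infty\mathbb E\,a_l(h)a_{l'}(0)\,dh,\qquad\Gamma_{ll'}=\int_{-\infty}^\infty\mathbb E\,a_l(h)a_{l'}(0)\,dh.\tag{24}$$

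*Weak states.* Let $\|W\|,|\beta|,|\delta|\le\mu$, with $\tau$ fixed. Suppose that assumptions 1 and 4 hold and that the matrix $a(t,K)$ is symmetric, for instance zero. We show that the other assumptions hold for small $\mu$.

For $\mu=0$ the Coriolis term is skew-symmetric on each Fourier mode, so all modes decay at their molecular rates. Assumption 2 follows by perturbation, with constants uniform in small $\mu$. Since $A(q)=O(\mu|q|)$, (13) gives
$$\operatorname{Re}(\mathsf Mm,m)\le-\big(\min(\nu,\eta)-C\mu-C|q|\big)|q|^2|m|^2.$$
With (14), this proves assumption 3 for $|q|\le q_2$, where $q_2$ does not depend on $\mu$. By Lemma 1 it also gives $\|Z_K(T,0)\|\le e^{-c|K|^2T}$, and hence assumption 5. For $|q|\ge q_2$, assumption 3 follows by perturbation of the case $\mu=0$.

*A Kolmogorov flow with random amplitudes.* Let $g_1,g_2$ be independent copies of a smooth, bounded, stationary process with zero mean, mixing in the above sense. A mollified random telegraph signal is an example. Write $\mathbb Eg_1(t)g_1(0)=\int e^{i\omega t}f(\omega)\,d\omega$, with $f\not\equiv0$. Take
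$$\mathbf V=V\mathbf e_2,\qquad V=\mu\big(g_1(t)\cos x_1+g_2(t)\sin x_1\big),\qquad\mathbf H=0,\qquad\Theta=0,$$
with $\mu\ne0$ and $\mu,\beta,\delta$ small. This state is maintained by the force $\partial_t\mathbf V-\nu\Delta\mathbf V$.

For a field $y(x_1,t)\mathbf e_2$ with zero mean, the advective terms in $\mathcal L'_0$ vanish and the Coriolis force is a gradient. So the velocity part of (8.1) reduces to $\dot y=\nu\partial_1^2y-m_1^v\partial_1V$. Its solution is
$$y=\mu m_1^v(\tilde g_1\sin x_1-\tilde g_2\cos x_1),\qquad\tilde g_k(t)=\int_0^\infty e^{-\nu h}g_k(t-h)\,dh.$$
The magnetic part of $\hat Sm$ is also parallel to $\mathbf e_2$ and produces no mean flux. The only non-zero mean flux is the cell average of $2Vy$, which equals $\mu^2\alpha(t)m_1^v$, where $\alpha=g_2\tilde g_1-g_1\tilde g_2$. Projection by $\pi_K$ gives
$$a(t,K)(m^v,m^h)=\mu^2\alpha(t)\frac{K_1K_2^2}{|K|^2}\,(m^v,0)$$
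on the range of $\pi_K$. This matrix is symmetric, and $\mathbb E\alpha=0$ by independence. Hence assumptions 1–5 all hold.

By independence again,
$$\mathbb E\alpha(h)\alpha(0)=2\,\mathbb E\big(g_1(h)g_1(0)\big)\,\mathbb E\big(\tilde g_1(h)\tilde g_1(0)\big)-2\,\mathbb E\big(g_1(h)\tilde g_1(0)\big)\,\mathbb E\big(\tilde g_1(h)g_1(0)\big).$$
The transfer function from $g_1$ to $\tilde g_1$ is $(\nu+i\omega)^{-1}$. With $a_1=\mu^2\alpha$, formula (24) and Parseval's identity give
$$\Gamma=8\pi\mu^4\int_{-\infty}^\infty\frac{\omega^2f(\omega)^2}{(\nu^2+\omega^2)^2}\,d\omega>0.$$

The equation for the mean flow therefore contains the term $iK_1K_2^2|K|^{-2}\zeta_K^v\,dB$. If the initial mean flow has a mode with $K_1K_2\ne0$, that mode has non-zero quadratic variation. The limit is then random, although the mean α-tensor vanishes. The symbol of the noise is not linear in $K$, so no moving frame removes it.

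**11. Conclusions.** For linearly stable, horizontally periodic convective MHD states with an insignificant α-effect, the mean-field equations describe exact perturbations throughout the lifetime of the mean-field solution. For steady and time-periodic states the relative error is $O(\varepsilon)$. For mixing states, insignificance can be replaced by vanishing of the mean α-tensor. The mean fields then obey the stochastic equation (11), with coefficients (9) and (24).

The results do not cover spatially non-periodic states, a non-zero mean α-tensor, or non-negative exponents $\Lambda$.
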